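# Localisation without Threshold of Collective Excitations in Graphene

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper examines the localisation of neutral collective excitations of graphene on an impurity in a strong magnetic field. Earlier numerical work reported that a δ-function impurity must exceed a critical strength to bind them. Within the same model, we prove that every impurity, of either sign and any strength, binds an excitation below the cyclotron resonance at each filling factor $\nu=0,\pm1,\pm2$. For weak Coulomb and δ-function impurities we obtain the exact number of bound states and the leading exponent of each binding energy. A truncated basis must be exponentially large to detect these states.

Next we derive an exact optical sum rule. At $\nu=0,\pm1$ it forces every Coulomb impurity to produce a bright line below the cyclotron resonance in both circular polarisations. The δ-function problem is solved in closed form, including its absorption line shape.

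Finally, we show that stable trions, bound by more than $0.12E_0$ and protected by flavour conservation, exist next to $\nu=0,\pm1$, where none had been found.

# 1 Introduction

## 1.1 Background and basic ideas

An electron promoted between Landau levels (LLs) binds to the hole it leaves behind. In a clean system these collective excitations (CEs) form a band, known both for the two-dimensional electron gas (2DEG) [5] and for graphene [6]. An impurity can split discrete levels off this band, as Dzyubenko and Lozovik showed for the 2DEG [7].

Fischer, Dzyubenko and Römer studied the graphene problem by diagonalising matrices built from 30 to 50 orbitals per transition [1–3]. For a δ-function impurity they reported critical strengths for localisation, while cautioning that shallow levels are hard to resolve. They also found bound trions next to $\nu=\pm2$, but none next to $\nu=0,\pm1$ [1,4]. To our knowledge these remain the most complete results on the problem. Later studies of the cyclotron resonance have concentrated on clean samples [8].

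There is reason to question the thresholds. Simon showed that in two dimensions any non-zero, sufficiently decaying potential with non-positive integral binds a particle [9], and this has been extended to general kinetic energies [10]. Fleurov and Kikoin used the same logarithmic singularity, together with a separable kernel, to bind a quantum Hall spin wave to a spin-selective point impurity [11]. Impurity-bound excitons at zero field are treated in Ref. [12].

We borrow the logarithmic trial function, the second-order treatment of zero-mean potentials and the separable-kernel method from this literature. Its theorems do not cover graphene CEs, for two reasons. The impurity acts non-locally, because guiding centre coordinates do not commute. The band bottom is also degenerate and direction dependent, and contains a linearly dispersing mode which couples to light.

## 1.2 Layout of paper

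Chapter 2 reduces the impurity Hamiltonian to a local potential plus a controlled remainder. Chapter 3 proves that bound states always exist and determines them at weak coupling. Chapter 4 treats their optical properties and Chapter 5 treats trions. Three technical estimates are given in the Appendices.

# 2 Hamiltonian of collective excitations

## 2.1 Mixing of excitations

We adopt the model of Ref. [1], Chapters 4 and 7. Lengths are in units of $\ell_B$. Energies are in units of $E_0=\sqrt{\pi/2}\,e^2/\epsilon\ell_B$ and are measured from the renormalised cyclotron resonance energy (CRE). The letters $c,C$ denote positive constants.

Only the resonant transitions $0\to1$ and $-1\to0$ are kept. Spin and valley splittings serve only to fix the order ${\Uparrow\uparrow},{\Downarrow\uparrow},{\Uparrow\downarrow},{\Downarrow\downarrow}$ in which the flavours of the $n=0$ LL are filled. Let $\mathsf F$ be the set of $2+\nu$ filled flavours and $\mathsf E$ the set of $2-\nu$ empty ones.

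There are sixteen kinds of excitation, with electron flavour $a$ and hole flavour $b$. We call them $X_{ab}$ ($0\to1$, $b\in\mathsf F$) and $Y_{ab}$ ($-1\to0$, $a\in\mathsf E$). The amplitudes $A_{mm'}$ of $c^\dagger_m d^\dagger_{m'}$ form an operator on the space of guiding centre states, which we expand as

$$A=\frac1{\sqrt{2\pi}}\int d^2k\,\psi(\mathbf k)D(\mathbf k),\qquad D(\mathbf k)D(\mathbf k')=e^{i\mathbf k\wedge\mathbf k'/2}D(\mathbf k+\mathbf k'). \tag{1}$$

Here $D(\mathbf k)=e^{i\mathbf k\cdot\mathbf R}$ and $\mathbf R$ is the guiding centre. The map from $A$ to the sixteen-component function $\psi$ is unitary. We also write $\psi(\mathbf x)=(2\pi)^{-1}\int d^2k\,e^{i\mathbf k\cdot\mathbf x}\psi(\mathbf k)$.

The clean Hamiltonian is a matrix $T(\mathbf k)$, given in Refs. [1,6]. Its direct part is

$$\mathcal E(k)=\frac34-\sqrt{\frac2\pi}\int_0^\infty dq\,\Big(1-\frac{q^2}4\Big)e^{-q^2/2}J_0(qk)=\frac{k^2}{16}+O(k^4). \tag{2}$$

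The integral is the Coulomb potential of a density proportional to $(2+r^2)e^{-r^2/2}$. This density decreases strictly with $r$, so its potential is strictly greatest at the centre. Hence $\mathcal E(k)>0$ for $k>0$, and $\mathcal E\to3/4$ at large $k$.

The excitations fall into two classes.

i. On the $X_{ab}$ with $a,b\in\mathsf F$ and the $Y_{ab}$ with $a,b\in\mathsf E$,

$$T=\mathcal E(k)+\gamma ke^{-k^2/2}|v_L\rangle\langle v_L|,\qquad v_L=\tfrac12\big(e^{i\theta}v_+-e^{-i\theta}v_-\big). \tag{3}$$

Here $v_+=\sum_{a\in\mathsf F}X_{aa}$, $v_-=\sum_{a\in\mathsf E}Y_{aa}$, and $\gamma>0$ is the exchange constant. The dependence on the polar angle $\theta$ of $\mathbf k$ is dictated by conservation of $J_z$. We write $\mathcal E_L=\mathcal E+\gamma ke^{-k^2/2}$ for the linear branch.

ii. For $a\in\mathsf E$ and $b\in\mathsf F$, the pair $X_{ab},Y_{ab}$ forms a $2\times2$ block with diagonal entries $\mathcal E+1/4$. The off-diagonal entries have modulus $\frac14\sqrt{2/\pi}\,|\int_0^\infty dq\,q^2e^{-q^2/2}J_2(qk)|\le1/(4\sqrt2)$. These branches are therefore gapped.

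Let $\Pi(\theta)$ project onto the vectors of class i orthogonal to $v_L$, and put $\kappa=\min(1,k)$. Then

$$T\ge c\kappa^2,\qquad T\Pi=\mathcal E\Pi,\qquad T(1-\Pi)\ge c\kappa(1-\Pi). \tag{4}$$

The angular average of $\Pi$ vanishes on class ii. On class i it equals

$$\Theta=1-\tfrac14|v_+\rangle\langle v_+|-\tfrac14|v_-\rangle\langle v_-|,\qquad \Theta v_\pm=w_\pm v_\pm,\qquad w_\pm=\frac{2\mp\nu}4. \tag{5}$$

We denote the range of $\Theta$ by $\mathcal S$ and the projector onto it by $P$. For $|\nu|<2$, $\mathcal S$ is the whole of class i. For $\nu=\pm2$ it is the SU(4) $[15]$-plet. Thus $\dim\mathcal S=8,10,15$ for $|\nu|=0,1,2$.

## 2.2 Impurity Hamiltonian

By an *impurity* we mean a non-zero sum of a scalar potential $V(\mathbf r)$ and finitely many potentials $2\pi\lambda_j\delta(\mathbf r-\mathbf r_j)$ on distinct lattice sites. Its projection onto LL $n$ is

$$V_n=\int\frac{d^2q}{(2\pi)^2}\,\tilde U_n(\mathbf q)D(\mathbf q),$$

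where $\tilde U_n$ is a matrix in flavour. We write $U_n(\mathbf x)$ for its inverse Fourier transform.

For the scalar part, $\tilde U_0=\tilde Ve^{-q^2/4}$ and $\tilde U_{\pm1}=(1-q^2/4)\tilde U_0$. Let $u=U_1-U_0=\frac14\nabla^2U_0$ for this part. We assume that $\tilde V$ is continuous for $q\neq0$ and that

$$|\tilde V(\mathbf q)|\le C(1+q^{-\alpha}),\qquad |u(\mathbf x)|\le C(1+x)^{-2-\delta}, \tag{6}$$

for some $\alpha<2$ and $\delta>0$. This covers any finite set of Coulomb centres on or off the plane. It also covers any integrable potential decaying as $r^{-2-\delta}$.

For an $A$ site at the origin, the matrix elements of Ref. [1] give, for each spin,

$$V_0=\lambda|{\Downarrow}0\rangle\langle{\Downarrow}0|,\qquad V_{\pm1}=\lambda|\chi\rangle\langle\chi|,\qquad |\chi\rangle=\tfrac1{\sqrt2}\big(|{\Uparrow}0\rangle+|{\Downarrow}1\rangle\big). \tag{7}$$

The kets show valley and oscillator quantum number, and constant phases in $\chi$ are suppressed. On a $B$ site the valleys are interchanged, and other positions follow by translation. The corresponding $\tilde U_n$ have Gaussian decay, and $\tilde U_n(0)$ is $2\pi$ times the orbital trace of $V_n$.

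The full Hamiltonian is $H=T+W$, where $W$ maps $A$ to $V_eA-AV_h$. Here $e$ and $h$ label the LLs of the electron and hole. By Eq. (1), with $\mathbf q=\mathbf k-\mathbf k'$,

$$(W\psi)(\mathbf k)=\int\frac{d^2k'}{(2\pi)^2}\Big[e^{i\mathbf k\wedge\mathbf k'/2}\,\tilde U_e(\mathbf q)\psi(\mathbf k')-e^{-i\mathbf k\wedge\mathbf k'/2}\,\psi(\mathbf k')\tilde U_h(\mathbf q)\Big]. \tag{8}$$

Without the two phases, $W$ would be the local potential $U\psi=U_e(\mathbf x)\psi-\psi U_h(\mathbf x)$. Since $\mathbf k\wedge\mathbf k'=\mathbf q\wedge\mathbf k=\mathbf q\wedge\mathbf k'$, we have

$$|e^{\pm i\mathbf k\wedge\mathbf k'/2}-1|\le2(1+q)\,\kappa(k)\kappa(k').$$

The functions $(1+q)|\tilde U_n|$ are integrable, so Young's inequality gives

$$W=U+\kappa R\kappa,\qquad R\ \text{bounded}. \tag{9}$$

By Eq. (4), the non-local part of the impurity is thus bounded by a multiple of the kinetic energy.

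The other important quantity is $M=\int d^2x\,U$. The scalar part acts as $+u$ on the $X_{ab}$ and as $-u$ on the $Y_{ab}$. It contributes nothing to $M$, because $q^2\tilde V\to0$ as $q\to0$. This expresses the neutrality of the CE. From Eq. (7),

$$MX_{ab}=\pi\Lambda\tau_bX_{ab},\qquad MY_{ab}=-\pi\Lambda\tau_aY_{ab},\qquad \Lambda=\sum_{j\in A}\lambda_j-\sum_{j\in B}\lambda_j, \tag{10}$$

where $\tau=+1$ for $\Uparrow$ and $\tau=-1$ for $\Downarrow$.

# 3 Localised neutral collective excitations

## 3.1 Existence of bound states

Appendix A shows that the spectrum of $H$ below zero is countable, so that it consists entirely of normalisable states. It is therefore enough to find trial states of negative energy. For $v\in\mathcal S$, let

$$\phi_\eta(\mathbf k)=f_\eta(k)\,\Pi(\theta)\Theta^{-1}v,\qquad f_\eta(k)=\frac1{k^2\ln(1/\eta)}\quad\text{for }\eta^2<k<\eta, \tag{11}$$

with $f_\eta=0$ elsewhere. The projector removes the linear branch, and $\Theta^{-1}$ compensates for this on average.

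As $\eta\to0$, $\phi_\eta(\mathbf x)$ stays bounded and tends to $v$ at every point. Also $\langle\phi_\eta|T|\phi_\eta\rangle=O(1/\ln(1/\eta))$, so $T\phi_\eta$ and $\kappa\phi_\eta$ tend to zero in norm. Equation (9) and dominated convergence give

$$H\phi_\eta\to Uv\ \text{ in norm},\qquad \langle\phi_\eta|H|\phi_\eta\rangle\to\langle v|M|v\rangle. \tag{12}$$

Here $Uv$ is the normalisable function $U(\mathbf x)v$. Now take $\Psi_\eta=\phi_\eta-Uv/\|H\|$, which is linear in $v$. Then

$$\lim_{\eta\to0}\langle\Psi_\eta|H|\Psi_\eta\rangle\le\langle v|M|v\rangle-\frac{\|Uv\|^2}{\|H\|}. \tag{13}$$

By the variational principle, there are at least $N$ bound states if the right-hand side is negative definite on an $N$-dimensional subspace of $\mathcal S$. There are three cases.

i. *Scalar impurity.* Here $M=0$ and $u\ne0$, so the whole of $\mathcal S$ qualifies.

ii. *$\Lambda\neq0$.* For $|\nu|<2$ we count the negative entries of Eq. (10) in class i. For $\nu=2$, $M$ has eight entries of each sign, and $\mathcal S$ is the orthogonal complement of $v_+$, which satisfies $\langle v_+|M|v_+\rangle=0$. The restriction of $M$ to $\mathcal S$ therefore has seven negative directions, seven positive ones and the null vector $v_0=\frac12\sum_a\tau_aX_{aa}$. Since $Mv_0\ne0$, also $Uv_0\neq0$, giving eight states. The case $\nu=-2$ is the same.

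iii. *$\Lambda=0$ with site potentials present.* Again $M=0$, so we need only one $v\in\mathcal S$ with $Uv\ne0$. At each $\nu$, either $\mathsf F$ or $\mathsf E$ contains both valleys of one spin. The valley Pauli matrices $\tau_z,\tau_x$ on this doublet lie in $\mathcal S$. If $U$ annihilated both, then $U_0$, which is diagonal, would be the same in both valleys. Its valley difference is a sum of Gaussians on distinct sites with weights proportional to $\pm\lambda_j$, so this is impossible.

We have proved the following.

**Result 1.** *At each of $\nu=0,\pm1,\pm2$, every impurity binds at least one CE below the CRE. At every strength, the number of bound states is at least the number $N$ in the table.*

| Impurity | $\nu=0$ | $\nu=\pm1$ | $\nu=\pm2$ |
|---|---|---|---|
| scalar, e.g. Coulomb | 8 | 10 | 15 |
| $\Lambda>0$ | 4 | 3 | 8 |
| $\Lambda<0$ | 4 | 7 | 8 |

## 3.2 Weak impurities

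Replace $W$ by $gW$ and let $g\to0^+$. Appendix B reduces the eigenvalue problem to one on $\mathcal S$. This involves $N$ positive numbers $\beta_j$, of two kinds.

i. The values $g|\mu_j|$, where $\mu_j$ are the negative eigenvalues of $\Theta^{1/2}M\Theta^{1/2}$.

ii. The eigenvalues of the form $g^2\langle Uv|T^{-1}|Uv\rangle$ relative to $\langle v|\Theta^{-1}|v\rangle$, on the subspace of $\mathcal S$ where $PMv=0$.

The outcome is as follows.

**Result 2.** *For each impurity in the table and sufficiently small $g$, there are exactly $N$ states below the CRE. Their energies satisfy*

$$\ln\frac1{|E_j|}=\frac\pi{4\beta_j}\,\big(1+o(1)\big). \tag{14}$$

The derivation also applies within each symmetry sector. Explicit values are given in Chapter 4.

## 3.3 Truncation of the basis

Suppose $\psi$ is a combination of $K$ basis states $c_m^\dagger d_{m'}^\dagger$. Since $|\langle m'|D|m\rangle|\le1$, we have $|\psi(\mathbf k)|^2\le K\|\psi\|^2/2\pi$. At most half of the weight of $\psi$ then lies in the disc $k^2<1/K$, and Eq. (4) gives $\langle T\rangle\ge c/2K$.

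Write $T+gW=\frac12T+\frac12(T+2gW)$. The truncated matrix has no negative eigenvalue unless $c/2K$ is smaller than the largest binding energy at coupling $2g$. By Eq. (14), this requires

$$K\ge e^{c/g},$$

or $K\ge e^{c/g^2}$ in a sector where only second-order binding occurs. Any fixed basis therefore shows a spurious threshold, and this threshold falls only logarithmically as the basis grows.

## 3.4 Other Landau levels and the 2DEG

The mechanism is not special to the lowest resonance. Consider any transition which is not mixed with others and has no exchange term, such as a spin-triplet cyclotron exciton of the 2DEG at even filling. Let $F_e(q)$ and $F_h(q)$ be the LL form factors, with $F_e(0)=F_h(0)=1$. The dispersion is smooth. Let it attain its minimum, taken as zero, at $\mathbf k_0$.

Take a scalar impurity with $\tilde V=\mathrm{const}/q+O(1)$, and the real trial function $\phi_\eta=f_\eta(|\mathbf k-\mathbf k_0|)$. Its kinetic energy tends to zero. The kernel in Eq. (8) is proportional to

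$$\tilde V(\mathbf q)\Big[(F_e-F_h)\cos\frac{\mathbf k\wedge\mathbf k'}2+i(F_e+F_h)\sin\frac{\mathbf k\wedge\mathbf k'}2\Big].$$

The product of the $1/q$ term with the sine is antisymmetric in $\mathbf k,\mathbf k'$ and drops out of $\langle\phi_\eta|W|\phi_\eta\rangle$. All other terms are $O(q)$. Hence $\langle\phi_\eta|H|\phi_\eta\rangle\to0$.

The kernel is bounded and has Gaussian decay in $q$, so $H\phi_\eta$ converges in norm to

$$\frac1{2\pi}\tilde V(\mathbf q)\big[F_e\,e^{i\mathbf q\wedge\mathbf k_0/2}-F_h\,e^{-i\mathbf q\wedge\mathbf k_0/2}\big],\qquad \mathbf q=\mathbf k-\mathbf k_0.$$

The bracket is analytic, and vanishes identically only if $\mathbf k_0=0$ and $F_e=F_h$. In every other case Eq. (13) and Appendix A apply with this function in place of $Uv$.

**Result 3.** *Such a magnetoexciton is bound by every non-zero impurity of this kind, unless $F_e=F_h$ and its band minimum lies only at zero momentum.*

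The exception is genuine. For a spin wave in the $n=0$ LL, $U=0$ and $T\ge c\kappa^2$. Equation (9) then excludes binding by a weak scalar impurity.

# 4 Optical properties

## 4.1 Sum rule

Consider either an axially symmetric scalar impurity or a single site impurity at the origin. The former conserves $J_z$. By Eq. (7), the latter conserves $J_z-T_z$ on an $A$ site and $J_z+T_z$ on a $B$ site, where $T_z$ is the pseudospin projection. Light in the $\sigma^\pm$ polarisation couples to the sector in which this quantum number is $\pm1$.

The dipole matrix element is the trace of the flavour-conserving amplitude,

$$d=\sqrt{2\pi}\,\langle v_\pm|\psi(\mathbf k=0)\rangle.$$

Let $\mathbf k\to0$ in $H\psi=E\psi$. In this limit $T$ vanishes on class i. The non-local part of $W\psi$ is $O(k)$, because $q\tilde U_n$ is square integrable. Therefore

$$d=\frac{\langle Uv_\pm|\psi\rangle}{\sqrt{2\pi}\,E}. \tag{15}$$

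Accordingly, the absorption at $E\neq0$ is $I(E)\,dE=d\rho(E)/2\pi E^2$, where $\rho$ is the spectral measure of $H$ in the state $Uv_\pm$.

Now let $|\nu|<2$, so that $v_\pm\in\mathcal S$, and use Eq. (11) with $v=v_\pm$. Put $\Delta=\phi_\eta-\phi_{\eta'}$. As in Eq. (12), both $H\Delta$ and $\langle\Delta|H|\Delta\rangle$ tend to zero as $\eta,\eta'\to0$.

Appendix C shows that the sector contains only finitely many negative levels $E_b$, with eigenfunctions $\psi_b$. Hence

$$\big\||H|^{1/2}\Delta\big\|^2=\langle\Delta|H|\Delta\rangle+2\sum_b\frac{|\langle\psi_b|H\Delta\rangle|^2}{|E_b|}\to0.$$

Thus $|H|^{1/2}\phi_\eta$ converges to some $\xi$. Equation (12) gives $Uv_\pm=\mathrm{sgn}(H)|H|^{1/2}\xi$ and $\langle\xi|\,\mathrm{sgn}(H)\,|\xi\rangle=\langle v_\pm|M|v_\pm\rangle$. It follows that $\rho$ has no weight at zero and that $\int d\rho/E=\langle v_\pm|M|v_\pm\rangle$, with absolute convergence. In terms of the absorption,

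$$\sum_b|E_b||d_b|^2=\int_{0^+}^\infty dE\,E\,I(E)-\frac{\langle v_\pm|M|v_\pm\rangle}{2\pi}. \tag{16}$$

This is a first-moment sum rule to which the main cyclotron line makes no contribution. Absorption above the CRE must be balanced by bound states below it.

Suppose $\langle v_\pm|M|v_\pm\rangle\le0$. Then at least half of $\int d\rho/|E|$ comes from $E<0$, while the whole integral is at least $\|Uv_\pm\|^2/\|H\|$. So

$$\sum_b|E_b||d_b|^2\ge\frac{\|Uv_\pm\|^2}{4\pi\|H\|}>0. \tag{17}$$

By Eq. (10), $\langle v_\pm|M|v_\pm\rangle$ equals $0$ at $\nu=0$ and $\pi\Lambda$ at $\nu=\pm1$. This proves the next result.

**Result 4.** *There is a bright bound state below the CRE in both circular polarisations, at every impurity strength, in each of these cases:*

i. *an axially symmetric scalar impurity of either sign at $\nu=0,\pm1$;*

ii. *a site impurity of either sign at $\nu=0$;*

iii. *an attractive impurity on an $A$ site, or a repulsive one on a $B$ site, at $\nu=\pm1$.*

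At weak coupling, Eqs. (14) and (17) make $|d_b|^2$ exponentially large. This is the counterpart of the giant oscillator strength of shallow bound excitons [13].

## 4.2 Coulomb impurity

Let $V=Ze^2/\epsilon_{\rm imp}r$ and $\zeta=Z\epsilon/\epsilon_{\rm imp}$. Then $\tilde u=-\sqrt{\pi/2}\,\zeta\,k\,e^{-k^2/4}$. With $t=k^2/2$, define

$$\mathcal J_T=\int_0^\infty\frac{te^{-t}}{\mathcal E}\,dt,\qquad \mathcal J_L=\int_0^\infty\frac{te^{-t}}{\mathcal E_L}\,dt.$$

The fraction of $v_\pm$ lying in the quadratic branches is $w_\pm$. Equation (14) therefore becomes, for $\zeta\to0$ of either sign,

$$\ln\frac1{|E|}\simeq\frac{\pi}{2\zeta^2\,w\,[w\mathcal J_T+(1-w)\mathcal J_L]}. \tag{18}$$

At $|\nu|<2$, the state bright in $\sigma^\pm$ has $w=(2\mp\nu)/4$. All other states are dark and have $w=1$.

At $\nu=\pm2$ the fifteen states of Result 2 form the dark $[15]$-plet. The bright singlet lies entirely in the linear branch, and here there is a true threshold.

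## 4.3 δ-function impurity

For an $A$ site, $\sigma^+$ light and $\nu=-1$, Ref. [3] found no bound state for $-2.3<2\pi\lambda<7.4$. The negative limit refers to states below the band. By Result 4, its exact value is zero. In this sector $\Theta=3/4$ and $M=\pi\lambda$, so

$$\ln\frac1{|E|}\simeq\frac1{3|\lambda|}\qquad(\lambda\to0^-).$$

At $\nu=0$ the $\sigma^+$ sector has $\Theta=\mathrm{diag}(\frac12,1)$, and $M$ is off-diagonal with entries of modulus $\pi|\lambda|$. This gives $\ln(1/|E|)\simeq1/(2\sqrt2|\lambda|)$ for either sign.

The problem can also be solved at all strengths. By Eq. (7), in each sector $W=\lambda\sum_jS_j|a_j\rangle\langle a_j|$, a finite sum with $S_j=\pm1$. Let $S=\mathrm{diag}(S_j)$ and $G_{ij}(E)=\langle a_i|(T-E)^{-1}|a_j\rangle$. The bound states are

$$\psi=(E-T)^{-1}\sum_jc_ja_j,\qquad \big[S/\lambda+G(E)\big]\mathbf c=0. \tag{19}$$

Let $p_j$ be the dipole element of $a_j$. Then $d=\mathbf p\cdot\mathbf c/E$ and $Uv_\pm=\sqrt{2\pi}\lambda\sum_jS_jp_ja_j$. The resolvent identity gives the absorption throughout the continuum:

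$$I(E)=-\frac1{\pi E^2}\,\mathrm{Im}\;\mathbf p^\dagger\big[S/\lambda+G(E+i0)\big]^{-1}\mathbf p. \tag{20}$$

Let us work this through for $\nu=2$, which the sum rule does not cover. Take an $A$ site and the spin-singlet $\sigma^+$ sector. Listing the electron first,

$$a_1=|\chi;{\Uparrow}0\rangle,\qquad a_2=|\chi;{\Downarrow}1\rangle,\qquad a_3=|{\Downarrow}0;{\Downarrow}0\rangle,$$

with $S=\mathrm{diag}(1,1,-1)$ and $\mathbf p=(1,1,\sqrt2)$. We need $\langle0|D|0\rangle=e^{-t/2}$, $\langle1|D|1\rangle=(1-t)e^{-t/2}$ and $|\langle0|D|1\rangle|^2=te^{-t}$. These give

$$G(E)=\int_0^\infty dt\,e^{-t}\left[\frac{\mathsf N-\frac12\mathbf s\mathbf s^{\rm T}}{\mathcal E-E}+\frac{\frac12\mathbf s\mathbf s^{\rm T}}{\mathcal E_L-E}\right], \tag{21}$$

where

$$\mathsf N=\begin{pmatrix}\frac{1+t}2&0&0\\0&\frac{1-t+t^2}2&\frac{1-t}{\sqrt2}\\0&\frac{1-t}{\sqrt2}&1\end{pmatrix},\qquad \mathbf s=\Big(\tfrac1{\sqrt2},\tfrac{1-t}{\sqrt2},1\Big).$$

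The null vector $v_0$ of Section 3.1 lies in this sector, so there is a bound state for every $\lambda\ne0$.

For $\lambda>0$, $W$ has only one negative direction, so this state is unique. Since $G>0$ below the band, Eq. (19) gives $\mathbf c^\dagger S\mathbf c<0$. Hence $|c_3|^2>|c_1|^2+|c_2|^2$, which forces $\mathbf p\cdot\mathbf c\neq0$.

For small $|\lambda|$, note that $\mathsf N-\frac12\mathbf s\mathbf s^{\rm T}$ equals $\frac14\mathbf n\mathbf n^{\rm T}$ at $t=0$, with $\mathbf n=(1,-1,-\sqrt2)$. So $G$ is a multiple of $\mathbf n\mathbf n^{\rm T}$ plus a matrix bounded uniformly in $E<0$. Equation (19) then gives $\mathbf c\propto S\mathbf n+O(\lambda)$, and $\mathbf p\cdot S\mathbf n=2\neq0$.

Finally, $\langle Uv_0|T^{-1}|Uv_0\rangle=\frac12\pi\lambda^2(S\mathbf n)^{\rm T}G(0)\,S\mathbf n$. Inserting this in Eq. (14) yields

$$\ln\frac1{|E|}\simeq\frac2{\lambda^2\mathcal J},\qquad \mathcal J=\int_0^\infty dt\,e^{-t}\left[\frac{t(t+4)}{\mathcal E}+\frac{(t+2)^2}{\mathcal E_L}\right]. \tag{22}$$

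**Result 5.** *Equations (19) and (20) solve the single-site problem. At $\nu=2$ there is exactly one bright $\sigma^+$ state below the CRE for every $\lambda>0$ and for all small $\lambda<0$. Its energy at weak coupling is given by Eq. (22).*

Thus at $\nu=2$ a weak site impurity produces a bright line, whereas a weak Coulomb impurity does not.

# 5 Charged collective excitations

Near $\nu=0,\pm1$, Refs. [1,4] searched for trions without flavour flips and found none. Reference [1] considered it unlikely that flips would change this. We now exhibit a flipped trion which cannot decay.

Take integer filling $-1$ or $0$, so that there are two distinct empty flavours $a$ and $b$. Consider all many-body states with one quantum of cyclotron energy, two additional electrons of flavour $a$, one fewer of flavour $b$, and no other change of flavour numbers.

The $n=0$ LL of flavour $b$ is empty, so the missing electron must be a hole in $n=-1$. This uses up the cyclotron quantum, and the flavour numbers then fix all remaining occupations. The sector is exactly a three-body problem, with no electron-hole exchange. It is identical to the corresponding sector at filling $-2$.

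We separate the magnetic translations, as in Ref. [14]. Let $\mathbf x=\mathbf R_1-\mathbf R_h$ and $\mathbf y=\mathbf R_2-\mathbf R_h$. Each has commuting components, and $\mathbf y$ is conjugate to $\mathbf x$ up to a rotation. Measured from an exciton at rest plus a distant electron,

$$H_3=\mathcal E(x)+\mathcal E(y)-\tfrac34+U_{ee}. \tag{23}$$

The vectors $(\mathbf x\mp\mathbf y)/\sqrt2$ describe independent oscillators with quantum numbers $m$ and $l$. The difference $m-l$ is conserved, and the Pauli principle makes $m$ odd.

The repulsion $U_{ee}$ depends only on $m$ and tends to zero as $m\to\infty$, so it is compact at fixed $m-l$. The product $(\mathcal E(x)-\frac34)(\mathcal E(y)-\frac34)$ is also compact. The argument of Appendix A then places the essential spectrum in $[0,\frac34]$.

In the state $m=1$, $l=0$, we have $\langle U_{ee}\rangle=\sqrt2/4$ and $\langle e^{i\mathbf q\cdot\mathbf x}\rangle=(1-q^2/4)e^{-q^2/4}$. Hence

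$$\langle\mathcal E(x)\rangle=\langle\mathcal E(y)\rangle=\frac34-\sqrt{\frac2\pi}\int_0^\infty dq\,\Big(1-\frac{q^2}4\Big)^2e^{-3q^2/4}=\frac{3-\sqrt6}4,$$

and $\langle H_3\rangle=(3+\sqrt2-2\sqrt6)/4<-0.12$.

**Result 6.** *Just above fillings $-1$ and $0$ there is an $X^-$ trion lying more than $0.12E_0$ below the continuum with the same flavour numbers. By particle-hole symmetry, an $X^+$ trion exists just below fillings $1$ and $0$.*

These states are dark. They may overlap in energy with the continuum of other flavour sectors, whose edge was the criterion used in Ref. [1]. Flavour conservation prevents decay into that continuum.

# 6 Conclusions and outlook

Neutral CEs of graphene are localised by every impurity. The reason is that a neutral excitation sees a potential whose average either vanishes or changes sign with the valley, and in two dimensions either suffices for binding. The threshold reported for binding below the band is an effect of the finite basis. Real thresholds do exist for spin waves, and for the bright singlet at $\nu=\pm2$, when the impurity is scalar.

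All the results are obtained in the high-field model of Ref. [1], which neglects non-resonant LL mixing. For site impurities at odd $\nu$, that model also omits the coupling of class ii excitations to states containing an additional spin or valley wave. Class i is decoupled from such states for scalar impurities and at even $\nu$.

Experimentally, a level is visible only if its binding energy exceeds the line broadening and its radius is below the impurity spacing. The exponents in Chapter 4 determine how quickly these conditions fail as the impurity weakens. Extending the analysis to a finite impurity density and to LL mixing remains open.

# Appendix A: Spectrum below the band

Each $V_n$ is compact, because the integrable function $\tilde U_n$ can be approximated in $L^1$ by square integrable functions. By the same approximation in Eq. (8), $f(\mathbf k)W$ is compact for any bounded matrix function $f$ vanishing at infinity.

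Let $T_\infty=\lim_{k\to\infty}T$ and $H_\infty=T_\infty+W$. The extra energy $1/4$ of class ii depends on the flavour of just one particle: the electron for $X$ and the hole for $Y$. Hence $H_\infty$ is a sum of commuting electron and hole operators. Each of these is a constant flavour matrix plus a compact operator, so $H_\infty$ has countable spectrum.

For $E<0$ outside this spectrum, put

$$Q=(T-E)^{-1}+(H_\infty-E)^{-1}-(T_\infty-E)^{-1}.$$

Then

$$(H-E)Q-1=W\big[(T-E)^{-1}-(T_\infty-E)^{-1}\big]-(T-T_\infty)(T_\infty-E)^{-1}W(H_\infty-E)^{-1},$$

which is compact. So $E$ is not in the essential spectrum of $H$. The negative spectrum is therefore countable, and hence pure point.

# Appendix B: Reduction at weak coupling

Write $\|\psi\|_T^2=\langle\psi|T|\psi\rangle$. Let $\psi^<$ be the part of $\psi$ with $k<1$, and let $\Gamma\psi=\psi^<(\mathbf x=0)$. The Cauchy–Schwarz inequality and Eq. (4) give

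$$|\psi^<(\mathbf x)-\Gamma\psi|^2\le C\ln(2+x)\|\psi\|_T^2,\qquad |(1-P)\Gamma\psi|+\|\psi-\psi^<\|\le C\|\psi\|_T. \tag{B.1}$$

The bound on $(1-P)\Gamma\psi$ uses $(1-P)\Pi=0$ and the convergence of $\int_{k<1}d^2k/k$.

Put $v=P\Gamma\psi$. By Eqs. (6) and (B.1), $\int d^2x\,|U|\,|\psi-v|^2\le C\|\psi\|_T^2$. Together with Eq. (9), this gives

$$\langle\psi|W|\psi\rangle=\langle v|M|v\rangle+2\,\mathrm{Re}\langle v|b\rangle+r,\qquad |r|\le C\|\psi\|_T^2, \tag{B.2}$$

where $b=P\int d^2x\,U(\psi-v)$. For $z\in\mathcal S$ we have $\langle z|b\rangle=\langle h_z|\psi\rangle$, with

$$h_z(\mathbf k)=\frac1{2\pi}\big[\tilde U(\mathbf k)z-\mathbf 1_{k<1}PMz\big].$$

By Eq. (6), $\tilde U$ is Hölder continuous, and $\tilde U(0)=M$. So $\Pi h_z$ vanishes as a positive power of $k$ at the origin, and $\langle z|B|z\rangle=\langle h_z|T^{-1}|h_z\rangle$ is finite. If $Bz=0$ then $h_z=0$, so $b$ always lies in the range of $B$. If $PMz=0$ then $h_z=Uz$.

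For $E<0$, use the norm $\|\psi\|_E^2=\|\psi\|_T^2+|E|\|\psi\|^2$. By Eqs. (2), (4) and (5), the Gram matrix of the functionals $(v,b)$ in this norm behaves as $E\to0$ like

$$\mathcal G=\begin{pmatrix}L\Theta+O(1)&O(1)\\O(1)&B+o(1)\end{pmatrix},\qquad L=\frac4\pi\ln\frac1{|E|}.$$

On $\mathcal S\oplus\mathrm{ran}\,B$, it therefore lies between two multiples $1+o(1)$ of $\mathrm{diag}(L\Theta,B)$. The minimum of $\|\psi\|_E^2$ at fixed $(v,b)$ is the quadratic form of $\mathcal G^{-1}$.

The number of levels below $E$ equals the number of negative directions of $\|\psi\|_E^2+g\langle\psi|W|\psi\rangle$. The term $gr$ changes $\|\psi\|_E^2$ by a factor $1+O(g)$. The number of levels thus lies between the numbers of negative directions of the two forms

$$s\Big[\frac{\langle v|\Theta^{-1}|v\rangle}L+\langle b|B^{-1}|b\rangle\Big]+g\langle v|M|v\rangle+2g\,\mathrm{Re}\langle v|b\rangle,\qquad s=1\pm\vartheta.$$

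Only $|E|\le g\|W\|$ is relevant, so $\vartheta\to0$ uniformly as $g\to0$.

Minimising over $b$ replaces the terms containing it by $-g^2\langle v|B|v\rangle/s$. The count is then the number of eigenvalues of

$$\Theta^{1/2}\big(g^2B/s-gM\big)\Theta^{1/2}$$

on $\mathcal S$ which exceed $s/L$.

For the impurities in the table, $Uv\neq0$ whenever $v\ne0$ and $PMv=0$, so $B$ is positive definite on that subspace. Degenerate perturbation theory for this finite matrix gives exactly $N$ positive eigenvalues, equal to $\beta_j(1+o(1))$. Hence there are exactly $N$ levels, and $1/L(E_j)=\beta_j(1+o(1))$, which is Eq. (14).

# Appendix C: Number of levels in an optical sector

In a sector of Section 4.1, $W$ is compact. For a scalar impurity it is diagonal in the oscillator basis with entries tending to zero. For a site impurity it has finite rank.

Suppose the negative spectral subspace of the sector were infinite dimensional. It would then contain a sequence $\psi_j$, orthonormal with respect to $\|\cdot\|_T$, with $\Gamma\psi_j=0$. Both $\kappa\psi_j$ and $\psi_j^>=\psi_j-\psi_j^<$ tend weakly to zero. We examine the three contributions to $\langle\psi_j|W|\psi_j\rangle$.

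i. Compactness of $W$ gives $\langle\psi_j^>|W|\psi_j^>\rangle\to0$.

ii. Since $\Gamma\psi_j=0$, weak convergence gives $\psi_j^<(\mathbf x)\to0$ at each point. By Eq. (B.1) and dominated convergence, $|U|^{1/2}\psi_j^<\to0$ in norm. So all terms in $U$ which contain $\psi_j^<$ tend to zero.

iii. The kernel of $R$ is dominated by an integrable function of $\mathbf q$, so $R\,\mathbf 1_{k<1}$ is compact. The remaining terms therefore also tend to zero.

Thus $\langle\psi_j|H|\psi_j\rangle\to1$. This contradicts the negativity of these expectation values, so the number of negative levels is finite.
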